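\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}

\title[Theta characteristics of $k$-gonal curves]{Dimension of the varieties of special theta characteristics of $k$-gonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dimension of the locus of curves of genus $g$ which carry a primitive pencil of degree $k\ge3$ and a theta characteristic with $r+1$ sections. Put $c=\sum_{j=1}^r\min(j,\lfloor (k-1)/2\rfloor)$. We show that for $g\ge k^4(c+1)/2$ this locus is non-empty, of pure dimension $2g+2k-5-c$. Its codimension in the $k$-gonal locus is thus eventually linear in $r$, whereas Harris's bound is quadratic. We obtain the analogous statement for every splitting type of the direct image of the theta characteristic. These results come from a transversality theorem, valid in every genus: the morphism from the spin Hurwitz space to the stack of orthogonal bundles on $\PP$ is smooth outside a closed set whose codimension grows linearly with $g$. An example in degree $5$ shows that linear growth is the best possible.
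\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Brill--Noether theory of theta characteristics on curves of fixed gonality. We study the existence, the dimension and the generic smoothness of the loci where their cohomology jumps.

A theta characteristic of a smooth projective complex curve $C$ is a line bundle $\theta$ with $\theta^2\simeq\omega_C$. The parity of $h^0(\theta)$ is constant in families \cite{Mu}. By a theorem of Harris \cite{Ha}, the conditions
\begin{equation}\label{cond}
h^0(\theta)\ge r+1,\qquad h^0(\theta)\equiv r+1 \bmod 2
\end{equation}
define, in any smooth family, a locus whose components have codimension at most $r(r+1)/2$. In $\mathcal M_g$, the dimension of this locus was found by Teixidor \cite{Te} for $r\le4$. Components attaining Harris's bound were constructed by Farkas \cite{Fa} and Benzo \cite{Be}.

For line bundles on a general $k$-gonal curve, the Brill--Noether number has to be corrected \cite{Pf,JR}. The correction is explained by the splitting types of the direct images on $\PP$ \cite{La,CJ,LLV}; see \cite{Vo} for a survey. These results concern a general cover. They do not describe the loci \eqref{cond}, which for $r\ge1$ are conditions on the cover itself.

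Fix $g\ge2$ and $k\ge3$. A cover $f:C\to\PP$ of degree $k$ is \emph{primitive} if it is not a composite of two covers of degree $>1$. This holds if $f$ is simply branched, and it is automatic if $k$ is prime. Let $\cS=\cS_{g,k}$ be the stack of triples $(C,f,\theta)$, where $C$ has genus $g$, $f$ is primitive of degree $k$ and $\theta$ is a theta characteristic. It is smooth of dimension
$$b=2g+2k-2 .$$
Let $\cS^r\subset\cS$ be the closed set defined by \eqref{cond}, and put
$$c(k,r)=\sum_{j=1}^{r}\min\Bigl(j,\Bigl\lfloor\frac{k-1}2\Bigr\rfloor\Bigr).$$

\begin{thm}\label{main}
Suppose $g\ge k^4(c(k,r)+1)/2$. Then $\cS^r$ is non-empty, of pure codimension $c(k,r)$. The closure of its image in $\mathcal M_g$ has pure dimension
$$2g+2k-5-c(k,r).$$
In particular, in this range, Harris's bound is attained if and only if $k\ge 2r+1$.
\end{thm}

For example, the codimension is $r$ if $k=3,4$, and $2r-1$ if $k=5,6$ and $r\ge1$.

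To refine this statement, consider the bundle $V=(f_*\theta)(1)$. It is an orthogonal bundle of rank $k$. With $l=\lfloor k/2\rfloor$, we can therefore write
\begin{equation}\label{type}
V\simeq V_a:=\bigoplus_{i=1}^{l}\bigl(\cO(a_i)\oplus\cO(-a_i)\bigr)\oplus\cO^{k-2l},
\qquad a_1\ge\dots\ge a_l\ge0 .
\end{equation}
We call $a$ the \emph{type} of $(C,f,\theta)$. Its knowledge is equivalent to that of all the numbers $h^0(\theta\otimes f^*\cO(n))$, and $h^0(\theta)=|a|:=\sum a_i$. Let $\cS_a$ be the locally closed substack of triples of type $a$. Put $u(a)=h^1(\Lambda^2V_a)$, that is
\begin{equation}\label{u}
u(a)=\sum_{i<j}\bigl((a_i+a_j-1)_++(a_i-a_j-1)_+\bigr)+(k-2l)\sum_i(a_i-1)_+ .
\end{equation}

\begin{thm}\label{split}
Suppose $g\ge k^4(u(a)+1)/2$. Then $\cS_a$ is non-empty, normal, and a local complete intersection of pure codimension $u(a)$. It is contained in the closure of $\cS_{a'}$ if and only if $V_a$ is a specialization of $V_{a'}$ as an orthogonal bundle.
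\end{thm}

Both theorems will follow from the study of the morphism
$$\Phi:\cS\longrightarrow\cB,\qquad (C,f,\theta)\longmapsto V,$$
where $\cB$ is the stack of orthogonal bundles of rank $k$ on $\PP$. We need to control
\begin{itemize}
\item[--] the set of points where $\Phi$ is not smooth;
\item[--] the image of $\Phi$.
\end{itemize}

For the first point, put
$$N=\frac{k(k-1)}2,\qquad \nu=\frac{2(b+2N)}{N(N-1)}-1 .$$
Note that $\nu>16g/k^4-1$. The following statement of Petri type needs no hypothesis on the genus.

\begin{thm}\label{petri}
The morphism $\Phi$ is smooth outside a closed set of codimension at least $\nu$.
\end{thm}

The bundle $V$ has a logarithmic connection, which is deformed isomonodromically when the branch points move. Connections of this kind were studied by Korotkin \cite{Ko}. In an isomonodromic family, a large gap in the splitting type can only occur in large codimension. This principle goes back to Bolibrukh \cite{Bo}, and was developed in higher genus in \cite{BHH,LL}; we prove the form we need in Section~\ref{log}. Applied to $V$, it gives in general much less than $u(a)$. The new point is to apply it to a modification of the adjoint bundle of $V$ along the residues. This modification is again isomonodromic, its degree is large, and its $H^1$ controls the cokernel of the differential of $\Phi$.

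For the second point we use spectral curves \cite{BNR}. Their quadratic version was used for theta characteristics of plane curves by Sorger \cite[\S3]{So}. Larson and Vemulapalli \cite{LV} used spectral data to realize splitting types of line bundles. To reach every large genus, we allow the spectral curve to have nodes.

\begin{thm}\label{exist}
If $g\ge N(2a_1+N)$, then $\cS_a$ contains a simply branched cover at which $\Phi$ is smooth. In particular, $\cS_a$ has a generically smooth component of codimension $u(a)$.
\end{thm}

Two questions are not settled here. We do not prove that the loci are irreducible, and for $k\ge4$ we do not determine their dimension when $g$ is small compared with $u(a)$. A hypothesis linear in $u(a)$ cannot be avoided in Theorem~\ref{split}, as the example of Section~\ref{excess} shows. Nor can primitivity be dropped (Section~\ref{remarks}).

\medskip
\emph{Notation:} We work over $\C$, and local arguments are made in the analytic topology. We write $\omega$ for $\omega_{\PP}$, $\omega_f$ for the relative dualizing sheaf of $f$, and $x_+=\max(x,0)$. If $V$ is an orthogonal bundle, $\ad V\simeq\Lambda^2V$ is the bundle of its skew-adjoint endomorphisms. It has degree $0$ and is a direct summand of $\End V$. We do not divide $\cS$ by the automorphisms of $\PP$.

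\tableofcontents

\section{The spin Hurwitz space and the stack of orthogonal bundles}

We collect here the elementary properties of $\cB$ and $\Phi$.

\subsection{Orthogonal bundles on the projective line}

By Grothendieck \cite{Gr}, an orthogonal bundle on $\PP$ is determined by its underlying vector bundle. The points of $\cB$ are therefore the bundles $V_a$, with the hyperbolic form on each $\cO(a_i)\oplus\cO(-a_i)$. The stack $\cB$ is smooth of dimension $-\chi(\ad V_a)$. The point $V_a$ defines a smooth locally closed substack $\cB_a$ of dimension $-h^0(\ad V_a)$, hence of codimension $u(a)$. From \eqref{u} and $k\ge3$ we get
\begin{equation}\label{a1}
a_1\le u(a)+1 .
\end{equation}

A type is \emph{balanced} if $a_1-a_l\le1$. Let $a^r$ be the balanced type with $|a^r|=r+1$.

\begin{lemma}\label{balanced}
The closure of $\cB_{a^r}$ consists of the $V_a$ with $|a|\ge r+1$ and $|a|\equiv r+1\bmod2$. Moreover $u(a^r)=c(k,r)$.
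\end{lemma}

\begin{proof}
We have $|a|=h^0(V_a(-1))$. So the closure is contained in the stated set, by semicontinuity and invariance modulo $2$ \cite{Mu}.

Conversely, recall that $\cO(p)\oplus\cO(q)$ is a specialization of $\cO(p-1)\oplus\cO(q+1)$ when $p\ge q+2$. If $a_i\ge a_j+2$, apply this to $F=\cO(a_i)\oplus\cO(a_j)$ in the hyperbolic summand $F\oplus F^*$. This replaces $(a_i,a_j)$ by $(a_i-1,a_j+1)$. We thus reach a balanced type without changing $|a|$.

Now let $a$ be balanced, with $|a|\ge r+3$. If $l\ge2$, then $a_1,a_2\ge1$, and $F=\cO(a_1)\oplus\cO(-a_2)$ allows us to lower both $a_1$ and $a_2$ by $1$. If $k=3$, then $V_a$ is the bundle of trace-free endomorphisms of $\cO(a_1)\oplus\cO$, and we can lower $a_1$ by $2$. The first assertion follows by induction on $|a|$.

If $r+1\le l$, formula \eqref{u} gives $u(a^r)=r(r+1)/2$. Otherwise all entries of $a^r$ are positive, and
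\begin{align*}
u(a^r)&=(l-1)(r+1)-\binom l2+(k-2l)(r+1-l)\\
&=\binom l2+(k-l-1)(r+1-l).
\end{align*}
Since $k-l-1=\lfloor (k-1)/2\rfloor$ is $l-1$ or $l$, both values equal $c(k,r)$.
\end{proof}

\subsection{The morphism $\Phi$}\label{Phi}

The normal sheaf of $f$ is a torsion sheaf of length $b$. So $f$ has a smooth deformation space of dimension $b$, and $\theta$ extends uniquely along it. Primitivity means that the monodromy group is a primitive subgroup of $\mathfrak S_k$. It is an open condition, because this group can only grow under a small deformation. Hence $\cS$ is smooth of dimension $b$.

Put $M=\theta\otimes f^*\cO(1)$, so that $M^2\simeq\omega_f$ and $V=f_*M$. By duality for $f$, the trace $f_*\omega_f\to\cO$ induces a non-degenerate symmetric form on $V$. This construction works in families and defines $\Phi$. We give $\cS_a=\Phi^{-1}(\cB_a)$ the induced scheme structure.

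\begin{defi}
A point of $\cS$ is \emph{regular} if the Kodaira--Spencer map from its tangent space to $H^1(\ad V)$ is surjective.
\end{defi}

Since $\cS$ and $\cB$ are smooth, the regular points are exactly those where $\Phi$ is smooth.

\section{Logarithmic connections with moving poles}\label{log}

Let $T\subset\C^n$ be an open set on which the coordinates $t_1,\dots,t_n$ are pairwise distinct. Let $z$ be the coordinate on $\PP$, and let $D_i\subset\PP\times T$ be the divisor $z=t_i$. Consider a vector bundle $\cW$ on $\PP\times T$ with a flat connection $\nabla$, logarithmic along the $D_i$ and holomorphic elsewhere.

Fix $t\in T$. Let $W$ be the restriction of $\cW$ to $\PP\times\{t\}$, and let $R_i$ be the residue of $\nabla$ at $t_i$. A subbundle $F\subset W$ is \emph{horizontal} if $\nabla F\subset F\otimes\omega(\sum t_i)$. Horizontal subbundles correspond bijectively to the subspaces of a general fibre which are invariant under monodromy.

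\begin{lemma}\label{KS}
Up to sign, the Kodaira--Spencer map $\kappa:\C^n\to H^1(\End W)$ sends $\partial/\partial t_i$ to the coboundary of the principal part $R_i/(z-t_i)$.
\end{lemma}

\begin{proof}
The class $\kappa(\partial/\partial t_i)$ is the obstruction to lifting $\partial/\partial t_i$, along $\PP\times\{t\}$, to the Atiyah algebra of $\cW$. The operator $\nabla_{\partial/\partial t_i}$ is such a lifting away from $t_i$; it is holomorphic at $t_j$ for $j\neq i$, because $d\log(z-t_j)$ vanishes on $\partial/\partial t_i$. In a frame near $t_i$ it has the form
$$\frac{\partial}{\partial t_i}-\frac{R_i}{z-t_i}+(\text{holomorphic}).$$
So it differs from a holomorphic lifting by the stated principal part.
\end{proof}

\begin{prop}\label{gap}
Let $Z\subset T$ be a submanifold of codimension $c$ through $t$, along which $\cW$ has constant splitting type $d_1\ge\dots\ge d_\rho$. Suppose that no proper non-zero term of the Harder--Narasimhan filtration of $W$ is horizontal. Then
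$$d_j-d_{j+1}\le c+1\qquad(1\le j<\rho).$$
\end{prop}

\begin{proof}
A family of bundles on $\PP$ with constant splitting type over a manifold is locally trivial. Hence $\kappa$ vanishes on the tangent space of $Z$, and its rank is at most $c$.

Choose a decomposition $W=\bigoplus\cO(d_p)$, and suppose $d_j>d_{j+1}$. The subbundle $\bigoplus_{p\le j}\cO(d_p)$ is not horizontal. So there are indices $p\le j<q$ such that the component
$$\beta:\cO(d_p)\longrightarrow\cO(d_q)\otimes\omega\bigl(\textstyle\sum t_i\bigr)$$
of $\nabla$ is non-zero. It is $\cO$-linear, since $p\ne q$. Put $e=d_p-d_q$. Then $\beta$ is a non-zero rational section of $\cO(-e-2)$ with at most simple poles. Its divisor of poles $P$ therefore has degree at least $e+2$.

At each $t_i\in P$, the component of $R_i$ from $\cO(d_p)$ to $\cO(d_q)$ is the residue of $\beta$, which is non-zero. Since $H^1(\cO(-e)(P))=0$, the coboundaries of the corresponding principal parts span $H^1(\cO(-e))$. By Lemma~\ref{KS}, the composite of $\kappa$ with the projection onto this summand of $H^1(\End W)$ is surjective. Thus $c\ge e-1\ge d_j-d_{j+1}-1$.
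\end{proof}

\section{The connection attached to a theta characteristic}

\subsection{The local form of the connection}

Let $(C,f,\theta)$ be a point of $\cS$ with $n$ distinct branch points. Choose $z$ so that $\infty$ is not one of them. Moving the branch points with fixed monodromy gives a family
$$f:\mathcal C\longrightarrow\PP\times T$$
over a polydisc $T\subset\C^n$, branched along the $D_i$. These families are local charts for the strata of $\cS$ with fixed ramification. The bundle $M$ extends to $\mathcal C$, with an isomorphism $M^2\simeq\omega_f=\cO(R)$, where $R$ is the ramification divisor. Put $\cV=f_*M$.

Off $R$, the bundle $M$ has a unique connection for which the local square roots of $1\in\cO(R)$ are horizontal. It induces a flat orthogonal connection $\nabla$ on $\cV$ off the $D_i$. Choosing one square root on each sheet gives a local horizontal orthonormal frame $e_1,\dots,e_k$. In this frame the monodromy acts by signed permutation matrices, lifting the monodromy of $f$.

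Near a point of ramification index $e$ above $D_i$, take a coordinate $w$ with $w^e=z-t_i$, and a generator $\mu$ of $M$ with $\mu^2=w^{1-e}$. The sections $w^j\mu$, for $0\le j<e$, form a frame of the corresponding local summand of $\cV$, and
\begin{equation}\label{local}
\nabla(w^j\mu)=\frac{2j+1-e}{2e}\;d\log(z-t_i)\otimes w^j\mu .
\end{equation}
So $\nabla$ is logarithmic. Let $A_i$ be its residue along $D_i$, a section of $\ad\cV$ on $D_i$.

Call $t_i$ \emph{simple} if its fibre has $k-1$ points. Near such a point, $\cV$ has a frame
\begin{equation}\label{frame}
v_1=\mu,\quad v_2=w\mu,\quad e_3,\ \dots,\ e_k ,
\end{equation}
in which $v_1,v_2$ are isotropic and orthogonal to $e_3,\dots,e_k$, and
$$\nabla=d+\operatorname{diag}\bigl(-\tfrac14,\tfrac14,0,\dots,0\bigr)\,d\log(z-t_i).$$
In particular $A_i$ is a non-zero multiple of $v_1\wedge v_2$. The local monodromy exchanges the lines of the two ramified sheets, with eigenvalues $\pm\sqrt{-1}$ on their span. It is thus a rotation through a right angle in a coordinate plane.

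\subsection{The monodromy}

\begin{lemma}\label{monodromy}
Suppose that $f$ has a simple branch point. If $k\neq4$, the monodromy representation on $\Lambda^2\C^k$ is irreducible. If $k=4$, a proper non-zero invariant subspace is one of the two eigenspaces of the Hodge star.
\end{lemma}

\begin{proof}
A primitive group containing a transposition is $\mathfrak S_k$, by Jordan's theorem. By conjugation, the monodromy group of $V$ then contains the rotations through a right angle in all coordinate planes. Their squares generate the group $E$ of even sign changes. The rotations therefore generate all signed permutation matrices of determinant $1$.

For $k\ne4$, the lines $\C\,e_p\wedge e_q$ afford distinct characters of $E$, and they are permuted transitively. This gives irreducibility.

For $k=4$, the group $E$ has three isotypic planes, permuted transitively. So an invariant subspace is determined by its intersection with the plane spanned by $e_1\wedge e_2$ and $e_3\wedge e_4$. The permutation $(13)(24)$ exchanges these two vectors. If the subspace is proper and non-zero, the intersection is thus spanned by $e_1\wedge e_2\pm e_3\wedge e_4$, whose orbit spans an eigenspace of the star.
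\end{proof}

\subsection{A modification of the adjoint bundle}

Suppose that $t_1,\dots,t_s$ are the simple branch points, with $s\ge1$. Let
$$\cW\subset(\ad\cV)(D_1+\dots+D_s)$$
be the subsheaf of sections whose polar part along each $D_i$ is a multiple of $A_i$. As before, $V$ and $W$ denote the restrictions to $\PP\times\{t\}$.

\begin{prop}\label{modif}
The sheaf $\cW$ is a vector bundle of rank $N$, on which $\nabla$ is logarithmic. For every $t\in T$:
\begin{enumerate}
\item $W$ has degree $s$;
\item no proper non-zero term of the Harder--Narasimhan filtration of $W$ is horizontal;
\item if $H^1(W)=0$, the corresponding point of $\cS$ is regular.
\end{enumerate}
\end{prop}

\begin{proof}
Near $D_i$, for $i\le s$, the wedge products of the vectors \eqref{frame} form a frame of $\ad\cV$. In this frame the connection is diagonal and logarithmic, and $v_1\wedge v_2$ is horizontal. We get a frame of $\cW$ by replacing $v_1\wedge v_2$ with $(v_1\wedge v_2)/(z-t_i)$. This only changes one exponent from $0$ to $-1$. Elsewhere $\cW=\ad\cV$. The first assertion and (1) follow.

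For $k\ne4$, (2) follows at once from Lemma~\ref{monodromy}. Let $k=4$. The orthogonal line bundle $\det V$ is trivial on $\PP$, so the Hodge star gives a horizontal orthogonal decomposition $\ad V=F_+\oplus F_-$. Each summand is self-dual, hence of degree $0$. The star sends $v_1\wedge v_2$ to a non-zero multiple of $e_3\wedge e_4$, so $A_i$ lies in neither summand for $i\le s$. Consequently $F_+$ and $F_-$ remain saturated in $W$. By Lemma~\ref{monodromy}, they are the only proper non-zero horizontal subbundles. But $\deg W>0$, so every non-zero term of the Harder--Narasimhan filtration has positive degree. This proves (2).

Finally, the definition of $W$ gives an exact sequence
$$\bigoplus_{i=1}^s\C\,\frac{A_i}{z-t_i}\longrightarrow H^1(\ad V)\longrightarrow H^1(W)\longrightarrow0 .$$
By Lemma~\ref{KS} applied to $\cV$, the image of the first arrow is spanned by the Kodaira--Spencer classes of $\partial/\partial t_1,\dots,\partial/\partial t_s$. This gives (3).
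\end{proof}

\subsection{End of the proof of Theorem \ref{petri}}

Let $Y$ be an irreducible component of the closed set of non-regular points. Suppose that a general point of $Y$ has $n$ branch points, of which $s$ are simple. Each of the others contributes at least $2$ to the degree $b$ of the ramification divisor. Hence
\begin{equation}\label{s}
s\ge b-2(b-n).
\end{equation}
Write $\dim Y=n-c$, so that $Y$ has codimension $(b-n)+c$ in $\cS$.

If $s=0$, then $b-n\ge b/2$. Since $N\ge3$ and $b\ge8$, we have $b/2\ge b/3+1\ge\nu$, and we are done.

Suppose $s\ge1$, and take the chart $T$ at a general point of $Y$. The inverse image of $Y$ in $T$ contains a submanifold $Z$ of codimension $c$ along which $\cW$ has constant splitting type $d_1\ge\dots\ge d_N$. By Proposition~\ref{modif}(3), $d_N\le-2$. By Proposition~\ref{modif}(2), we can apply Proposition~\ref{gap}, which gives
$$d_j\le-2+(N-j)(c+1).$$
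Summing over $j$, we obtain
$$s\le-2N+\frac{N(N-1)}2\,(c+1).$$
With \eqref{s}, this yields
$$c\ \ge\ \nu-\frac{4(b-n)}{N(N-1)}\ \ge\ \nu-(b-n).$$
So $Y$ has codimension at least $\nu$. \qed

\section{Theta characteristics of a given type}

\subsection{Self-adjoint Higgs fields}

Let $V$ be an orthogonal bundle of rank $k$ on $\PP$, and let $\varphi:V\to V(m)$ be self-adjoint. The equation $\det(y-\varphi)=0$ defines the spectral curve in the total space of $\cO(m)$, and $V$ is the direct image of a sheaf on this curve \cite{BNR}. As in \cite[\S3]{So}, the form on $V$ corresponds by duality to a symmetric pairing on this sheaf. The discriminant of the characteristic polynomial is a section $\Delta(\varphi)$ of $\cO(2mN)$.

\begin{lemma}\label{disc}
In the space of symmetric $k\times k$ matrices, the singular locus of the scheme $\Delta=0$ has codimension at least $2$.
\end{lemma}

\begin{proof}
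Symmetric matrices of corank at least $2$ have codimension $3$. So those which have an eigenspace of dimension at least $2$ have codimension at least $2$. At any other matrix $\psi$, the powers $1,\psi,\dots,\psi^{k-1}$ are independent. The trace form is non-degenerate on symmetric matrices, so the functions $\operatorname{tr}\psi,\dots,\operatorname{tr}\psi^k$ have independent differentials there. The characteristic polynomial map is thus smooth at $\psi$. The lemma follows, since the discriminant of monic polynomials is reduced.
\end{proof}

\subsection{Proof of Theorem \ref{exist}}

Write $g+k-1=mN-\delta$ with $0\le\delta<N$. The hypothesis on $g$ gives
$$m\ge2a_1+N\ge2a_1+\delta+1 .$$
Let $V=V_a$, and let $S\simeq(S^2V)(m)$ be the bundle of self-adjoint maps $V\to V(m)$. Choose a reduced divisor $X=x_1+\dots+x_\delta$ on $\PP$. All summands of $S(-X)$ have degree at least $1$.

At each $x_j$ choose an orthonormal basis of the fibre of $V$ and a trivialization of $\cO(m)$. Let $\mathbb A\subset H^0(S)$ be the affine space of sections such that
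$$\varphi(x_j)=\operatorname{diag}(0,0,1,2,\dots,k-2)\qquad(1\le j\le\delta).$$
It is non-empty, since $H^1(S(-X))=0$. A general $\varphi\in\mathbb A$ has the following properties:
\begin{enumerate}
\item the zeros of $\Delta(\varphi)$ outside $X$ are simple;
\item at each $x_j$, the upper left $2\times2$ block of the derivative of $\varphi$ has distinct eigenvalues.
\end{enumerate}
Indeed, $S(-X)$ is globally generated. So the derivative at $x_j$ can be chosen freely, which gives (2). For the same reason, the evaluation map from $\mathbb A\times(\PP\setminus X)$ to the total space of $S$ is smooth. By Lemma~\ref{disc}, the inverse image of $\Delta=0$ is then smooth outside a set of codimension at least $2$. That set does not dominate $\mathbb A$, and (1) follows by generic smoothness.

Let $f:C\to\PP$ be the normalization of the spectral curve of such a $\varphi$. By (1), the spectral curve is already smooth and simply branched over $\PP\setminus X$. Near $x_j$, the two eigenvalues close to $0$ define an orthogonal summand of rank $2$ of $V$. On it, $\varphi=\zeta\psi$, where $\zeta$ is a local coordinate at $x_j$ and, by (2), $\psi(x_j)$ has distinct eigenvalues. Hence $V$ is, near $x_j$, an orthogonal sum of $k$ eigenlines. It follows that $\Delta(\varphi)$ has a double zero at $x_j$, that $f$ is unramified over $x_j$, and that $V$ is a module over $f_*\cO_C$.

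This module is torsion-free of rank $1$, so $V=f_*M$ for a line bundle $M$ on $C$. The algebra $f_*\cO_C$ is generically generated by $\varphi$, so it acts by self-adjoint operators. By duality for $f$, the form on $V$ gives an isomorphism $M\simeq M^{-1}\otimes\omega_f$. Thus $\theta=M\otimes f^*\cO(-1)$ is a theta characteristic of type $a$.

The curve $C$ is connected. Otherwise the characteristic polynomial would be a product of factors of degrees $k_1,k_2\ge1$. Their resultant would be a section of $\cO(mk_1k_2)$ whose square divides $\Delta(\varphi)$, and this would force $m\le\delta$. The cover $f$ has $2mN-2\delta=b$ branch points, all simple. So it is primitive, and $C$ has genus $g$.

It remains to check regularity. Let $\cV$ be a versal deformation of the orthogonal bundle $V$ over a small polydisc $U$. Extend the chosen bases to orthonormal frames along $\{x_j\}\times U$. Since $H^1(S(-X))=0$, the field $\varphi$ extends to a self-adjoint field on $\cV$ with the same prescribed values along $X\times U$. Conditions (1) and (2) persist near the origin, and the local descriptions above hold with parameters. The normalized spectral curves therefore form a family $U\to\cS$ whose composite with $\Phi$ is the versal deformation. So the Kodaira--Spencer map at $(C,f,\theta)$ is surjective. \qed

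\subsection{A component of excess dimension}\label{excess}

Let $k=5$ and $m\ge2$. Consider the smooth curves
$$y^5+s_2y^3+s_3y^2+s_4y+s_5=0,\qquad s_j\in H^0(\cO(jm)),$$
in the total space of $\cO(m)$. Here $b=20m$, $\omega_f=f^*\cO(4m)$ and $f_*\cO_C=\bigoplus_{j=0}^4\cO(-jm)$. The bundle $M=f^*\cO(2m)$ gives a theta characteristic of type $a=(2m,m)$, and $u(a)=7m-4$.

Up to a scalar, $y$ is the only section of $f^*\cO(m)$ with trace zero. These triples therefore depend on $\sum_{j=2}^5(jm+1)-1=14m+3$ parameters. So $\cS_a$ has a component of codimension at most $6m-3<u(a)$, all of whose points are non-regular. Since $g=10m-4$, the conclusion of Theorem~\ref{split} can fail with $g>u(a)$ arbitrarily large. Likewise, for $k=5$ the number $\nu$ in Theorem~\ref{petri} cannot be replaced by $3b/10$.

\section{Proof of Theorems \ref{main} and \ref{split}}

\subsection{The splitting loci}

Let $a$ be a type with $u=u(a)<\nu$. Since $\cS$ and $\cB$ are smooth, each component of $\Phi^{-1}(\overline{\cB_a})$ has codimension at most $u$. By Theorem~\ref{petri}, its general point is regular. As $\Phi$ is smooth there, we obtain:
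\begin{equation}\label{pure}
\begin{gathered}
\text{every component of }\Phi^{-1}(\overline{\cB_a})\text{ has codimension }u,\\
\text{and its general point has type }a.
\end{gathered}
\end{equation}

Suppose now $g\ge k^4(u+1)/2$. Then $\nu>8(u+1)-1>u+2$. By \eqref{a1} and $k\ge3$,
$$N(2a_1+N)\le k^2(u+1)+k^4/4\le g .$$
So $\cS_a$ is non-empty, by Theorem~\ref{exist}. It is locally defined by $u$ equations, because $\cB_a$ is smooth of codimension $u$. By \eqref{pure}, it is a local complete intersection. Its singular points are non-regular, so they have codimension at least $\nu-u>2$ in $\cS_a$. Hence $\cS_a$ is normal.

If $V_a$ is a specialization of $V_{a'}$, every regular point of $\cS_a$ lies in the closure of $\cS_{a'}$, since a smooth morphism is open. These points are dense in $\cS_a$. The converse follows from the continuity of $\Phi$, as $\cS_a$ is non-empty. This proves Theorem~\ref{split}. \qed

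\subsection{The loci $\cS^r$}

By Lemma~\ref{balanced}, $\cS^r=\Phi^{-1}(\overline{\cB_{a^r}})$ and $u(a^r)=c(k,r)$. The first assertion of Theorem~\ref{main} thus follows from \eqref{pure} and Theorem~\ref{split}.

Two primitive covers of degree $k$ with source $C$ either differ by an automorphism of $\PP$, or map $C$ birationally onto a curve of bidegree $(k,k)$ in $\PP\times\PP$. The second case is excluded, since $g>(k-1)^2$. The non-empty fibres of $\cS^r\to\mathcal M_g$ are therefore finite unions of orbits of $\mathrm{PGL}_2$, and have dimension $3$. So the closure of the image has pure dimension $b-3-c(k,r)$.

Finally, $c(k,r)=r(r+1)/2$ if and only if $r\le\lfloor(k-1)/2\rfloor$. This proves Theorem~\ref{main}. \qed

\subsection{Degrees $3$ and $4$}\label{remarks}

If $\theta$ has type $a$ with $a_1\ge1$, then $\theta\otimes f^*\cO(1-a_1)$ has a section, so $k(a_1-1)\le g-1$. For $k=3$ this gives $u(a)\le(g-1)/3<\nu$. By \eqref{pure}, the non-empty trigonal loci $\cS_a$ and $\cS^r$ have the stated codimension in every genus.

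For $k=4$, primitivity is needed. Let $\pi:C\to B$ be a double cover of an elliptic curve, with $\pi_*\cO_C=\cO\oplus\Lambda^{-1}$, so that $\omega_C=\pi^*\Lambda$. Let $D$ be a sum of $g-1-2(r+1)$ distinct ramification points, and choose $L$ with $L^2\simeq\Lambda(-\pi_*D)$. Then $\theta=\pi^*L(D)$ is a theta characteristic with $\pi_*\theta=L\oplus L^{-1}$, so $h^0(\theta)=r+1$. Such curves have pencils of degree $4$ and depend on $2g-2$ moduli. This exceeds $2g+3-c(4,r)$ as soon as $r\ge6$.

\begin{question}
Is $\cS_a$ irreducible when $g$ is large compared with $u(a)$? For $k=4$, does every non-empty $\cS_a$ have codimension $u(a)$?
\end{question}

\begin{thebibliography}{99}
\bibitem{BNR} A. Beauville, M. S. Narasimhan and S. Ramanan, Spectral curves and the generalised theta divisor, \emph{J. reine angew. Math.} \textbf{398} (1989).
\bibitem{Be} L. Benzo, Components of moduli spaces of spin curves with the expected codimension, \emph{Math. Ann.} \textbf{363} (2015).
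\bibitem{BHH} I. Biswas, V. Heu and J. Hurtubise, Isomonodromic deformations of logarithmic connections and stability, \emph{Math. Ann.} \textbf{366} (2016).
\bibitem{Bo} A. A. Bolibrukh, The Riemann--Hilbert problem, \emph{Russian Math. Surveys} \textbf{45} (1990).
\bibitem{CJ} K. Cook-Powell and D. Jensen, Components of Brill--Noether loci for curves with fixed gonality, \emph{Michigan Math. J.} \textbf{71} (2022).
\bibitem{Fa} G. Farkas, Gaussian maps, Gieseker--Petri loci and large theta-characteristics, \emph{J. reine angew. Math.} \textbf{581} (2005).
\bibitem{Gr} A. Grothendieck, Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann, \emph{Amer. J. Math.} \textbf{79} (1957).
\bibitem{Ha} J. Harris, Theta-characteristics on algebraic curves, \emph{Trans. Amer. Math. Soc.} \textbf{271} (1982).
\bibitem{JR} D. Jensen and D. Ranganathan, Brill--Noether theory for curves of a fixed gonality, \emph{Forum Math. Pi} \textbf{9} (2021).
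\bibitem{Ko} D. Korotkin, Solution of matrix Riemann--Hilbert problems with quasi-permutation monodromy matrices, \emph{Math. Ann.} \textbf{329} (2004).
\bibitem{LL} A. Landesman and D. Litt, Geometric local systems on very general curves and isomonodromy, \emph{J. Amer. Math. Soc.} \textbf{37} (2024).
\bibitem{LLV} E. Larson, H. Larson and I. Vogt, Global Brill--Noether theory over the Hurwitz space, \emph{Geom. Topol.} \textbf{29} (2025).
\bibitem{La} H. Larson, A refined Brill--Noether theory over Hurwitz spaces, \emph{Invent. Math.} \textbf{224} (2021).
\bibitem{LV} H. Larson and S. Vemulapalli, Brill--Noether theory of smooth curves in the plane and on Hirzebruch surfaces, preprint (2024).
\bibitem{Mu} D. Mumford, Theta characteristics of an algebraic curve, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{4} (1971).
\bibitem{Pf} N. Pflueger, Brill--Noether varieties of $k$-gonal curves, \emph{Adv. Math.} \textbf{312} (2017).
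\bibitem{So} C. Sorger, Groupe de Picard de la vari\'et\'e des th\^eta-caract\'eristiques des courbes planes, arXiv preprint (1994).
\bibitem{Te} M. Teixidor i Bigas, Half-canonical series on algebraic curves, \emph{Trans. Amer. Math. Soc.} \textbf{302} (1987).
\bibitem{Vo} I. Vogt, Recent advances in Brill--Noether theory and the geometry of Brill--Noether curves, arXiv:2602.03660.
\end{thebibliography}

\end{document}
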